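\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A short proof that even tori can be partitioned into\\ isomorphic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Bonamy, Morrison and Scott proved that if $k\ge4$ is even and $H$ is an induced
subgraph of $C_k^m$ whose order divides $k^m$, then the vertices of $C_k^n$ can
be partitioned into induced copies of $H$ for all large $n$. We give a
self-contained proof of about a page, which does not use the partition theorem
of Gruslys, Leader and Tomon. We take an arbitrary partition into sets of the
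right size, describe its parts by polynomials, and lower their degree one step
at a time. The same method proves the conjecture of Bonamy, Morrison and Scott
that the result also holds when $k$ is an odd prime power.
\end{abstract}

\section{Introduction}

A \emph{perfect induced $H$-packing} of a graph is a partition of its vertex set
into sets that each induce a copy of the graph $H$. We are interested in such
packings of the torus $C_k^n$, the $n$th Cartesian power of the cycle of length
$k$. Two conditions are plainly necessary: $H$ must be an induced subgraph of
the torus, and $|V(H)|$ must divide $k^n$. The question is whether they become
sufficient when $H$ and $k$ are fixed and $n$ is large.

For the hypercube $Q_n$ this question was raised by Offner and answered by
Gruslys.

\begin{thm}[Gruslys~\cite{G}]\label{th:cube}
If $H$ is an induced subgraph of a hypercube and $|V(H)|$ is a power of $2$,
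then $Q_n$ has a perfect induced $H$-packing for all sufficiently large $n$.
\end{thm}

An infinite counterpart, conjectured by Chalcraft, had been established shortly
before.

\begin{thm}[Gruslys, Leader and Tan~\cite{GLTan}]\label{th:lattice}
For every finite non-empty set $T\subseteq\Z^d$ there is an $n$ such that $\Z^n$
has a partition into isometric copies of $T$.
\end{thm}

Our subject is the following extension of Theorem~\ref{th:cube}, which is the
main theorem of~\cite{BMS}.

\begin{thm}[Bonamy, Morrison and Scott~\cite{BMS}]\label{th:even}
Suppose that $k\ge4$ is even, that $m\ge1$, and that $H$ is an induced subgraph
of $C_k^m$ whose order divides $k^m$. Then $C_k^n$ has a perfect induced
$H$-packing for all sufficiently large $n$.
\end{thm}

The proofs in~\cite{BMS,G} rest on a theorem of Gruslys, Leader and
Tomon~\cite{GLTomon}, which grew out of~\cite{GLTan}. That theorem produces a
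perfect packing of a high power of a graph from two multisets of copies of $H$:
one covering every vertex exactly $r$ times, and one covering every vertex
$1$ modulo $r$ times. Its proof takes several pages. The second multiset must
then be constructed, and in~\cite{BMS} this takes several more pages, with an
induction involving bent copies of $H$ and layered covers. Gruslys and
Letzter~\cite{GL} have a shorter construction for the closely related problem of
packing powers of the path on $2|V(H)|$ vertices, but they too rely
on~\cite{GLTomon}.

We give a proof of Theorem~\ref{th:even} that needs neither the theorem
of~\cite{GLTomon} nor the two covers, and that quotes no other result.
From~\cite{BMS} we keep only the observation that an even torus is an induced
subgraph of a hypercube. The rest is polynomial interpolation and one explicit
formula,~\eqref{eq:F}, applied repeatedly.

The method also settles Conjecture~5.2 of~\cite{BMS}, which is the case of odd
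$k$ in the next theorem. With the convention $C_2=K_2$, the case $k=2$ is
Theorem~\ref{th:cube}.

\begin{thm}\label{th:pp}
Suppose that $k$ is a prime power, that $m\ge1$, and that $H$ is an induced
subgraph of $C_k^m$ whose order divides $k^m$. Then $C_k^n$ has a perfect
induced $H$-packing for all sufficiently large $n$.
\end{thm}

After fixing notation, we prove Theorem~\ref{th:even} in
Section~\ref{sec:even} and Theorem~\ref{th:pp} in Section~\ref{sec:pp}. In
Section~\ref{sec:end} we deduce Theorem~\ref{th:lattice} and discuss the
dimension required.

\subsection{Notation}

We write $[s]:=\{1,\ldots,s\}$ and $\Z_k:=\Z/k\Z$. The vertex set of $C_k^n$ is
the group $\Z_k^n$, and two vertices are adjacent when they differ by $\pm1$ in
one co-ordinate and agree in all others. Throughout, $G$ and $A$ denote finite
abelian groups.

\begin{defn}[Straight copy]
For $i\in[N]$, let $\iota_i:G\to G^N$ be the homomorphism that places $x$ in the
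$i$th factor and $0$ in the others. A \emph{straight copy} of a set
$X\subseteq G$ in $G^N$ is a set $g+\iota_i(X)$ with $g\in G^N$ and $i\in[N]$.
\end{defn}

We use the classical definition of degree by finite differences (see, for
example,~\cite{AM}).

\begin{defn}[Degree]
For a map $f:G\to A$ and $g\in G$, put $\Delta_gf(x):=f(x+g)-f(x)$. For
$D\ge0$, the map $f$ has \emph{degree at most $D$} if
$\Delta_{g_0}\cdots\Delta_{g_D}f=0$ for all $g_0,\ldots,g_D\in G$. It has
\emph{finite degree} if this holds for some $D$.
\end{defn}

The following properties are immediate.
\begin{itemize}
\item[(P1)] The maps of degree at most $0$ are the constants. If $f$ has degree
at most $D$, where $D\ge1$, then $\Delta_gf$ has degree at most $D-1$.
\item[(P2)] Negating a map or adding a constant does not affect its degree. A
map into a direct product has degree at most $D$ if all its components do.
\item[(P3)] A homomorphism has degree at most $1$. A map $\Z_k^d\to\Z_k$ given by
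a polynomial of total degree at most $D$ has degree at most $D$.
\end{itemize}

\section{Proof of Theorem~\ref{th:even}}\label{sec:even}

Suppose that a subset $X$ of $G=\Z_k^d$ induces a copy of $H$ in $C_k^d$. Then
every straight copy of $X$ in $G^N$ induces a copy of $H$ in $C_k^{dN}$.
Moreover, for $n\ge dN$, fixing the last $n-dN$ co-ordinates splits $C_k^n$ into
induced copies of $C_k^{dN}$. So it is enough to find one such $X$ for which
some power of $G$ has a partition into straight copies of $X$.

We start from a far looser kind of partition, whose parts need not look like
$X$ at all.

\begin{defn}[$X$-partition]
Let $X\subseteq G$. An \emph{$X$-partition} of $A$ is a list of maps
$f_1,\ldots,f_s:G\to A$ such that every element of $A$ equals $f_i(x)$ for
exactly one pair $(i,x)\in[s]\times X$. It has \emph{degree at most $D$} if
every $f_i$ does.
\end{defn}

\begin{lem}\label{lem:main}
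Let $X\subseteq G$ and $D\ge1$. If some finite abelian group $A$ has an
$X$-partition of degree at most $D$, then there is an $N\ge1$ such that $G^N$
has a partition into straight copies of $X$.
\end{lem}

The lemma is proved in Section~\ref{sec:lower}. Here is how it gives the
theorem.

\begin{proof}[Proof of Theorem~\ref{th:even}]
Write $k=2\ell$ and $d:=\ell m$. Following~\cite{BMS}, we first move $H$ into a
hypercube. Consider the closed walk in $Q_\ell$ that flips the co-ordinates
$1,\ldots,\ell,1,\ldots,\ell$ in turn. Two positions at cyclic distance
$t\le\ell$ on this walk differ in exactly $t$ co-ordinates, so the walk is an
induced $C_k$. Taking products, $C_k^m$ is an induced subgraph of $Q_d$, and
$Q_d$ is the subgraph of $C_k^d$ induced by $\{0,1\}^d$. Hence some set
$X\subseteq\{0,1\}^d\subseteq G:=\Z_k^d$ induces a copy of $H$ in $C_k^d$.

Since $|X|$ divides $k^m$, we can split $A:=\Z_k^m$ into sets $A_1,\ldots,A_s$
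of size $|X|$. Do this arbitrarily, choose any bijections $\sigma_i:X\to A_i$,
and define $f_i:G\to A$ by
\[
f_i(x):=\sum_{u\in X}
\Bigl(\,\prod_{j:\,u_j=1}x_j\prod_{j:\,u_j=0}(1-x_j)\Bigr)\sigma_i(u).
\]
For $x\in\{0,1\}^d$ the bracket equals $1$ if $x=u$ and $0$ otherwise, so $f_i$
agrees with $\sigma_i$ on $X$. Thus $f_1,\ldots,f_s$ is an $X$-partition of $A$.
It has degree at most $d$ by (P2) and (P3), and Lemma~\ref{lem:main} completes
the proof.
\end{proof}

\subsection{Lowering the degree}\label{sec:lower}

The idea is to give each map $f_i$ a new factor $G$ of its own, and to use that
factor to subtract from $f_i$ a shifted copy of itself.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $D$, keeping $G$ and $X$ fixed and allowing $A$ to vary. Let
$f_1,\ldots,f_s$ be an $X$-partition of $A$ of degree at most $D$. For each
$i\in[s]$ and $g\in G^s$, define $F_{i,g}:G\to G^s\times A$ by
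\begin{equation}\label{eq:F}
F_{i,g}(x):=\Bigl(h,\ f_i(x)-\sum_{j=1}^s f_j(h_j)\Bigr),
\qquad\text{where } h:=g+\iota_i(x).
\end{equation}

These maps form an $X$-partition of $G^s\times A$. Indeed, given
$(h,a)\in G^s\times A$, we have $F_{i,g}(x)=(h,a)$ if and only if
\[
f_i(x)=a+\sum_{j=1}^s f_j(h_j)\qquad\text{and}\qquad g=h-\iota_i(x).
\]
Exactly one pair $(i,x)\in[s]\times X$ satisfies the first equation, and the
second then determines~$g$.

Now fix $i$ and $g$. The first component of $F_{i,g}(x)$ is $g+\iota_i(x)$, which
has degree at most $1$ in $x$. Since $h_i=g_i+x$ and $h_j=g_j$ for $j\ne i$, the
second component is
\begin{equation}\label{eq:second}
-\Delta_{g_i}f_i(x)-\sum_{j\ne i}f_j(g_j).
\end{equation}
The sum does not depend on $x$, so by (P1) and (P2) this has degree at most
$D-1$.

If $D=1$, then \eqref{eq:second} is a constant $c_{i,g}\in A$, and so
$F_{i,g}(X)=(g+\iota_i(X))\times\{c_{i,g}\}$. The sets with $c_{i,g}=0$ partition
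$G^s\times\{0\}$, and this gives a partition of $G^s$ into straight copies of
$X$. If $D\ge2$, then the maps $F_{i,g}$ form an $X$-partition of degree at most
$D-1$ of the finite abelian group $G^s\times A$, and the induction hypothesis
applies.
\end{proof}

For $D=1$ this argument is a form of the parity-check construction behind
Hamming's perfect codes~\cite{Ham}. Twisting a check symbol by a non-linear
function of the other co-ordinates is also familiar in coding theory, from
Vasil'ev's construction~\cite{Vas}. The point of~\eqref{eq:F} is that the twist
can be chosen to lower the degree of every part at once.

\section{Proof of Theorem~\ref{th:pp}}\label{sec:pp}

We used the parity of $k$ only to place $X$ inside $\{0,1\}^d$, where
interpolation is easy. The next lemma covers another situation in which we can
interpolate.

\begin{lem}\label{lem:mod}
Let $X$ be a non-empty subset of $G=\Z_k^d$. Suppose that every prime dividing
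$|X|$ has a power $q$ such that $q$ divides $k$ and the elements of $X$ are
distinct modulo $q$. Then there is an $N\ge1$ such that $G^N$ has a partition
into straight copies of $X$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:pp}]
Let $k$ be a power of the prime $p$, and let $X:=V(H)\subseteq\Z_k^m$. No prime
other than $p$ divides $|X|$, so Lemma~\ref{lem:mod} applies with $q=k$. The
theorem follows by the first paragraph of Section~\ref{sec:even}.
\end{proof}

To prove Lemma~\ref{lem:mod} we need a known fact about maps between $p$-groups
(see~\cite{AM,Sch}). We include its short proof.

\begin{claim}\label{cl:finite}
If $q$ is a power of a prime $p$, then every map $\Z_q^d\to\Z_p$ has finite
degree.
\end{claim}

\begin{proof}
These maps form a vector space over $\Z_p$, on which $\Delta_g=S_g-I$, where
$S_gf(x):=f(x+g)$. In characteristic $p$ we have
$\Delta_g^q=S_g^q-I=S_{qg}-I=0$. The operators $\Delta_g$ commute, and in a
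product of $q^{d+1}$ of them some $g\in\Z_q^d$ occurs at least $q$ times. Every
such product is therefore zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
Write $|X|=p_1\cdots p_t$ as a product of primes, not necessarily distinct. Put
$A:=\Z_{p_1}\times\cdots\times\Z_{p_t}$ and choose any bijection
$\sigma=(\sigma_1,\ldots,\sigma_t):X\to A$.

For $j\in[t]$, let $q_j$ be the power of $p_j$ given by the hypothesis, and let
$\pi_j:G\to\Z_{q_j}^d$ be reduction modulo $q_j$. As $\pi_j$ is injective on $X$,
there is a map $\tau_j:\Z_{q_j}^d\to\Z_{p_j}$ such that $\tau_j\circ\pi_j$ agrees
with $\sigma_j$ on $X$. Since
$\Delta_g(\tau\circ\pi_j)=(\Delta_{\pi_j(g)}\tau)\circ\pi_j$ for every map
$\tau:\Z_{q_j}^d\to\Z_{p_j}$, Claim~\ref{cl:finite} shows that $\tau_j\circ\pi_j$
has finite degree. Hence
\[
f:=(\tau_1\circ\pi_1,\ldots,\tau_t\circ\pi_t):G\to A
\]
has finite degree and extends $\sigma$. The single map $f$ is an $X$-partition of
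$A$, so Lemma~\ref{lem:main} applies.
\end{proof}

\section{Conclusion}\label{sec:end}

Lemma~\ref{lem:mod} also gives a short proof of the theorem of Gruslys, Leader
and Tan. As in~\cite{GLTan}, we tile a torus and lift the tiling.

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
We may assume that $|T|\ge2$ and, after a translation, that
$T\subseteq\{0,\ldots,2^b-1\}^d$ for some $b\ge1$. Put $k:=|T|^b$ and let $X$ be
the image of $T$ in $\Z_k^d$, so that $|X|=|T|$. If a prime $p$ divides $|X|$,
then $p^b$ divides $k$ and the elements of $X$ are distinct modulo $p^b$. By
Lemma~\ref{lem:mod}, some $(\Z_k^d)^N$ has a partition into sets of the form
$g+\iota_i(X)$. As $T$ maps bijectively onto $X$, the preimage of such a set in
$(\Z^d)^N$ is the disjoint union of the sets $\tilde g+\iota_i(T)$, where
$\tilde g$ runs over the lifts of $g$ and $\iota_i$ now denotes the inclusion of
the $i$th factor $\Z^d$. Each of these sets is an isometric copy of $T$.
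\end{proof}

For every odd $k\ge3$ that is not a prime power, Bonamy, Morrison and
Scott~\cite[Theorem~1.5]{BMS} found an induced subgraph $H$ of some $C_k^m$, of
order dividing $k^m$, such that no $C_k^n$ has a perfect $H$-packing. Together
with Theorems~\ref{th:even} and~\ref{th:pp}, this settles the question from the
introduction for all $k\ge3$: the two necessary conditions are sufficient for
every $H$, in high enough dimension, exactly when $k$ is even or a prime power.

Theorems~\ref{th:even} and~\ref{th:pp} say nothing about how large $n$ must be,
and we claim no quantitative improvement on earlier work. Each step in the proof
of Lemma~\ref{lem:main} replaces $A$ by a group of order $|G|^{|A|/|X|}|A|$, so
our bound is a tower of exponentials whose height grows with the degree.

\begin{qn}
For fixed even $k$, what is the least $n$, as a function of $m$, such that
$C_k^n$ has a perfect induced $H$-packing for every $H$ as in
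Theorem~\ref{th:even}?
\end{qn}

\end{document}
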